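# A short proof of the Papadima–Suciu finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadima and Suciu proved that a finitely generated group has a 1-finite 1-model if and only if its Malcev Lie algebra is the completion of a finitely presented Lie algebra. Their main step shows that the holonomy Lie algebra of a 1-finite cdga gives a functorial 1-minimal model. We prove that step by adjoining one generator and applying the definition of the holonomy Lie algebra, with no computation of Lie algebra homology. We deduce the criterion, and give a direct proof of their application to metabelian groups under a weaker hypothesis.

## 1. Introduction

Fix a field $k$ of characteristic $0$. A *cdga* is a non-negatively graded commutative differential graded $k$-algebra. It is *$q$-finite* if $A^0=k$ and $\dim A^{\le q}<\infty$. A cdga map is a *$q$-equivalence* if it is bijective on $H^{\le q}$ and injective on $H^{q+1}$.

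Spaces are path-connected and of CW homotopy type. A *$q$-model* of $X$ is a cdga joined to Sullivan's algebra of $k$-valued polynomial forms $\Omega(X)$ by a zigzag of $q$-equivalences. For a group $G$ we take $X=K(G,1)$.

A *$q$-minimal model map* for $A$ is a $q$-equivalence $\mathcal M\to A$, where $\mathcal M$ is a minimal Sullivan algebra generated in degrees $\le q$. For $q=1$ this means that $\mathcal M=\bigwedge V$, where $V$ lies in degree one and is a union of subspaces $0=V_1\subseteq V_2\subseteq\cdots$ with $dV_{n+1}\subseteq\bigwedge^2V_n$.

The main results of [PS] are the following two theorems. The holonomy Lie algebra $\mathfrak h(A)$ and the map $f_A$ are defined in §2.

**Theorem A** ([PS, Theorem 1.4]). *For every 1-finite cdga $A$, the classifying map $f_A\colon\widehat C(\mathfrak h(A))\to A$ is a 1-minimal model map, natural in $A$.*

**Theorem B** ([PS, Theorem 1.5]). *A space with finitely generated fundamental group $\pi$ has a 1-finite 1-model if and only if the Malcev Lie algebra $\mathfrak m(\pi)$ is the lower central series completion of a finitely presented Lie algebra.*

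In §4 we also prove the two remaining theorems of the introduction of [PS].

### Previous work

The formula $\mathfrak m(\pi)\cong\widehat{\mathfrak h(A)}$ for a 1-finite 1-model $A$ gives the "only if" half of Theorem B. It is due to Berceanu, Măcinic, Papadima and Popescu [BMPP, Theorem 3.1], who generalized a result of Bezrukavnikov [B]. The only proof of Theorems A and B in full that I know of is the one in [PS]. The later accounts [S1, S2] refer to that paper.

That proof truncates $A$, dualizes to Lie algebra homology, and then uses three lemmas:

1. a stability property of $H_2$ along the lower central series, proved by a chase in the Chevalley–Eilenberg chain complex (Lemma 5.5);
2. the surjectivity of $H_2(A)\to H_2(\mathfrak h(A))$, proved by expanding elements of the relation ideal and using the homology of free Lie algebras (Lemma 5.6);
3. for Theorem B, a cohomological characterization of the canonical filtration of a 1-minimal cdga (Lemma 5.7).

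### What is new

Our proof needs none of these steps. If a 2-cocycle becomes exact in $A$, then a primitive for it defines a map from $\mathfrak h(A)$ to the corresponding central extension. The extension is nilpotent, so the cocycle is already exact on the next nilpotent quotient of $\mathfrak h(A)$. This one-paragraph argument replaces the truncation, the dualization, and items 1 and 2. Item 3 is replaced by the fact that homomorphisms preserve the lower central series.

Testing injectivity on $H^2$ by lifting to extensions is a classical device; compare the exercises on profinite completions in [Se, I.2.6]. Two elementary ingredients are also known, and we prove them again in full. Lemma 1 combines [MPPS, Proposition 4.5] and [DP, Lemma 3.4], and is needed even to define $f_A$. Lemma 3 is the shortening of relations used in [PS, §6].

The proof of Theorem A is self-contained. For Theorem B we quote only foundational results of Quillen and Sullivan, which are stated in §3 and are also used in [PS].

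## 2. Proof of Theorem A

### Cochains

For a finite-dimensional Lie algebra $\mathfrak g$, let $C(\mathfrak g)=\bigwedge\mathfrak g^*$, with
$$d\xi(u,v)=-\xi([u,v])\qquad(\xi\in\mathfrak g^*).$$
The equation $d^2=0$ is equivalent to the Jacobi identity. So the cdgas $C(\mathfrak g)$ are exactly those that are exterior algebras on finitely many generators of degree one. The cdga maps $C(\mathfrak g)\to C(\mathfrak g')$ are exactly the pullbacks $v^*$ along Lie maps $v\colon\mathfrak g'\to\mathfrak g$.

For a Lie algebra $L$, put $\Gamma_1L=L$ and $\Gamma_{n+1}L=[L,\Gamma_nL]$. If $L$ is finitely generated, each $L_n=L/\Gamma_nL$ is finite-dimensional. The projections give inclusions $C(L_n)\subseteq C(L_{n+1})$, and we set
$$\widehat C(L)=\bigcup_n C(L_n).$$
This cdga is 1-minimal. Indeed $L_1=0$, and $d(L_{n+1}^*)\subseteq\bigwedge^2L_n^*$ because the kernel of $L_{n+1}\to L_n$ is central.

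### Holonomy

Let $A$ be 1-finite. Let $a_1,\dots,a_s$ be a basis of $A^1$, with dual basis $x_1,\dots,x_s$. The *holonomy Lie algebra* $\mathfrak h=\mathfrak h(A)$ has generators $x_i$ and relators
$$r_\lambda=\sum_i\lambda(da_i)\,x_i+\sum_{i<j}\lambda(a_ia_j)\,[x_i,x_j],\qquad\lambda\in(A^2)^*.$$
The relators do not depend on the basis. They form a finite-dimensional space, so $\mathfrak h$ is finitely presented. For a map $\psi\colon A\to B$ of 1-finite cdgas, the transpose $(B^1)^*\to(A^1)^*$ sends $r_\lambda$ to $r_{\lambda\psi}$. It therefore induces a Lie map $\mathfrak h(\psi)\colon\mathfrak h(B)\to\mathfrak h(A)$.

**Lemma 1.** *For finite-dimensional $\mathfrak g$ there is a bijection, natural in $A$ and $\mathfrak g$,*
$$\operatorname{Hom}_{\rm Lie}(\mathfrak h(A),\mathfrak g)\longrightarrow\operatorname{Hom}_{\rm cdga}(C(\mathfrak g),A),\qquad u\longmapsto u^\sharp,$$
*where $u^\sharp(\xi)=\sum_i\xi(u(x_i))\,a_i$ for $\xi\in\mathfrak g^*$.*

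*Proof.* Maps of graded algebras $\varphi\colon C(\mathfrak g)\to A$ correspond to tuples $(u_1,\dots,u_s)\in\mathfrak g^s$, by $\varphi(\xi)=\sum_i\xi(u_i)a_i$. On 2-forms, $\varphi(\omega)=\sum_{i<j}\omega(u_i,u_j)a_ia_j$. Hence, for all $\xi\in\mathfrak g^*$ and $\lambda\in(A^2)^*$,
$$\lambda(d\varphi\xi-\varphi d\xi)=\xi\bigl(r_\lambda(u_1,\dots,u_s)\bigr).$$
So $\varphi$ commutes with $d$ exactly when the $u_i$ satisfy the relations of $\mathfrak h$. On generators the bijection is transposition of linear maps, so it is natural. ∎

Let $p_n\colon\mathfrak h\to\mathfrak h_n$ be the projection, and put $f_n=p_n^\sharp\colon C(\mathfrak h_n)\to A$. By naturality, the $f_n$ combine to a map
$$f_A\colon\widehat C(\mathfrak h)\to A$$
that is natural in $A$. This is the *classifying map* of [PS].

### The map $f_A$ is a 1-equivalence

*Degree one.* For $n\ge2$, Lemma 1 with $\mathfrak g=k$ gives
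$$H^1(C(\mathfrak h_n))=\operatorname{Hom}_{\rm Lie}(\mathfrak h_n,k)=\operatorname{Hom}_{\rm Lie}(\mathfrak h,k)\cong Z^1(A)=H^1(A).$$
By the formula for $u^\sharp$, this bijection is $H^1(f_n)$. Passing to the union, $H^1(f_A)$ is bijective.

*Degree two.* Let $z\in C^2(\mathfrak h_n)$ be a cocycle with $f_n(z)=da$ for some $a\in A^1$. We show that $z$ is exact in $C(\mathfrak h_{n+1})$.

Adjoin a generator $t$ of degree one with $dt=z$. This gives a cdga
$$C(\mathfrak h_n)\otimes\textstyle\bigwedge(t)=C(\mathfrak e),$$
where the inclusion of $C(\mathfrak h_n)$ corresponds to a Lie surjection $\varepsilon\colon\mathfrak e\to\mathfrak h_n$. Its kernel is central, because $t$ occurs in the differential of no generator. Hence $\Gamma_{n+1}\mathfrak e=0$.

Extend $f_n$ to a cdga map $C(\mathfrak e)\to A$ by $t\mapsto a$. By Lemma 1, this extension corresponds to a Lie map $u\colon\mathfrak h\to\mathfrak e$ with $\varepsilon u=p_n$. Since $\Gamma_{n+1}\mathfrak e=0$, the map $u$ descends to $\bar u\colon\mathfrak h_{n+1}\to\mathfrak e$, and $\varepsilon\bar u$ is the projection $\mathfrak h_{n+1}\to\mathfrak h_n$. Thus $\bar u^*\colon C(\mathfrak e)\to C(\mathfrak h_{n+1})$ restricts to the inclusion on $C(\mathfrak h_n)$, and
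$$z=\bar u^*(dt)=d(\bar u^*t).$$
So $H^2(f_A)$ is injective. This proves Theorem A. ∎

## 3. Proof of Theorem B

By a *tower* $\mathfrak g_\bullet$ we mean a sequence of surjections $\cdots\to\mathfrak g_2\to\mathfrak g_1=0$ of finite-dimensional Lie algebras such that
$$\ker(\mathfrak g_r\to\mathfrak g_n)=\Gamma_n\mathfrak g_r\qquad(r\ge n).$$
In particular $\Gamma_n\mathfrak g_n=0$. Put $\widehat C(\mathfrak g_\bullet)=\bigcup_nC(\mathfrak g_n)$. A finitely generated Lie algebra $L$ gives a tower $L_\bullet$, whose limit is the lower central series completion $\widehat L$.

We use three classical facts.

**(F1) Minimal models** [Su, M]. Every cdga $A$ with $H^0(A)=k$ has a $q$-minimal model map $\mathcal M_q(A)\to A$, and its source is unique up to isomorphism. Two such cdgas are joined by a zigzag of $q$-equivalences if and only if their $q$-minimal models are isomorphic. We write $\mathcal M_q(X)=\mathcal M_q(\Omega(X))$.

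**(F2) The Malcev Lie algebra** [Q, Appendix A]. Let $\pi$ be a finitely generated group. Then $\mathfrak m=\mathfrak m(\pi)$ is the Lie algebra of primitive elements in the completion of $k\pi$ at its augmentation ideal. It is complete for the induced filtration $F_n$, and the quotients $\mathfrak m_n=\mathfrak m/F_n$ form a tower.

**(F3) Sullivan's duality** [Su]; see also [FHT, Chapter 7]. If $\pi=\pi_1(X)$ is finitely generated, then $\mathcal M_1(X)\cong\widehat C(\mathfrak m_\bullet)$.

By completeness, an isomorphism of filtered Lie algebras $\mathfrak m\cong\widehat L$ is the same as an isomorphism of towers $\mathfrak m_\bullet\cong L_\bullet$.

**Lemma 2.** *Two towers $\mathfrak g_\bullet$ and $\mathfrak g'_\bullet$ are isomorphic if and only if $\widehat C(\mathfrak g_\bullet)\cong\widehat C(\mathfrak g'_\bullet)$.*

*Proof.* A cdga map $\varphi\colon\widehat C(\mathfrak g_\bullet)\to\widehat C(\mathfrak g'_\bullet)$ sends the finite-dimensional algebra $C(\mathfrak g_n)$ into some $C(\mathfrak g'_r)$ with $r\ge n$. The corresponding Lie map $\mathfrak g'_r\to\mathfrak g_n$ kills $\Gamma_n\mathfrak g'_r$, so it factors through $\mathfrak g'_n$. Thus $\varphi(C(\mathfrak g_n))\subseteq C(\mathfrak g'_n)$. Applying this to an isomorphism and its inverse gives compatible isomorphisms $\mathfrak g'_n\cong\mathfrak g_n$. The converse is clear. ∎

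**Lemma 3.** *Every finitely presented Lie algebra is isomorphic to $\mathfrak h(A)$ for some finite-dimensional cdga $A$ with $A^0=k$.*

*Proof.* Write the relators as linear combinations of Lie monomials. If a monomial has length at least three, replace an innermost bracket $[x_i,x_j]$ in it by a new generator $y$, and add the relator $y-[x_i,x_j]$. This shortens the monomial without changing the Lie algebra. After finitely many steps, all relators have the form
$$R_l=\sum_ib_{li}\,x_i+\sum_{i<j}c_{lij}\,[x_i,x_j].$$
Let $A$ have basis $1$ in degree zero, $(a_i)$ in degree one and $(e_l)$ in degree two, with
$$da_i=\sum_lb_{li}e_l,\qquad a_i^2=0,\qquad a_ia_j=-a_ja_i=\sum_lc_{lij}e_l\quad(i<j).$$
Associativity, the Leibniz rule and $d^2=0$ hold because $A^{\ge3}=0$. The $R_l$ span the relators of $\mathfrak h(A)$. ∎

*Proof of Theorem B.* Let $X$ have finitely generated fundamental group $\pi$, and let $A$ be any 1-finite cdga. Then
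$$A\text{ is a 1-model of }X\iff\widehat C(\mathfrak h(A))\cong\widehat C(\mathfrak m_\bullet)\iff\widehat{\mathfrak h(A)}\cong\mathfrak m(\pi).$$
The first equivalence follows from Theorem A, (F1) and (F3). The second is Lemma 2. By Lemma 3, the Lie algebras $\mathfrak h(A)$ are, up to isomorphism, exactly the finitely presented ones. ∎

## 4. The Betti number obstruction and metabelian groups

The next statement is [PS, Theorem 1.2]. Its short proof is essentially the original one.

**Proposition C.** *If $X$ has a $q$-finite $q$-model $A$, then $\dim H^i(\mathcal M_q(X))<\infty$ for all $i\le q+1$.*

*Proof.* By (F1) there is a map $\mathcal M_q(X)\to A$ that is injective on $H^{\le q+1}$. Its image lies in the subalgebra generated by $A^{\le q}$, which is finite-dimensional in each degree. So the induced maps on cohomology have finite rank. ∎

**Theorem D.** *Let $G$ be a finitely generated metabelian group that maps onto $\mathbb Z\wr\mathbb Z$. Then $H^2(\mathcal M_1(G))$ is infinite-dimensional. Consequently $G$ has no 1-finite 1-model and is not finitely presentable.*

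The group $\mathbb Z\wr\mathbb Z$ is metabelian and has two generators. So Theorem D applies to $G=\pi/\pi''$ whenever $\pi$ is finitely generated and has a non-cyclic free quotient. That case is [PS, Theorem 1.3], whose proof uses filtered formality of free metabelian groups, Hopf's formula and Hall–Reutenauer bases. The failure of finite presentability under the wreath product hypothesis is known; see [St, §3.3]. We obtain both conclusions from the standard 2-cocycles of the model filiform Lie algebra; see [V, FM].

For a nilpotent Lie algebra $\mathfrak g$, let $\exp\mathfrak g$ be the set $\mathfrak g$ with the Baker–Campbell–Hausdorff product. Conjugation by $u$ in this group is $e^{\operatorname{ad}u}$. We use the universal property of Malcev completion.

**(F4)** [Q, Appendix A]. Let $G$ be finitely generated and $\mathfrak m=\mathfrak m(G)$. There are homomorphisms $\ell_r\colon G\to\exp\mathfrak m_r$ whose images generate $\mathfrak m_r$ as a Lie algebra. If $\mathfrak g$ is finite-dimensional and $\Gamma_r\mathfrak g=0$, every homomorphism $G\to\exp\mathfrak g$ equals $\rho\ell_r$ for some Lie map $\rho\colon\mathfrak m_r\to\mathfrak g$.

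*Proof of Theorem D.*

*Step 1: each $\mathfrak m_r$ is metabelian.* The nilpotent operator $\operatorname{ad}u$ is a polynomial without constant term in $e^{\operatorname{ad}u}-1$. So elements that commute in the group have zero bracket, and a subspace stable under $e^{\operatorname{ad}u}$ is stable under $\operatorname{ad}u$. Since $G'$ is abelian and normal, the span $I$ of $\ell_r(G')$ is therefore an abelian ideal. The generators $\ell_r(g)$ commute modulo $I$, so $[\mathfrak m_r,\mathfrak m_r]\subseteq I$.

*Step 2: a filiform quotient.* Fix an odd integer $N\ge3$. Let $\mathfrak g$ have basis $x,y_0,\dots,y_N$, with
$$[x,y_i]=y_{i+1},\qquad[y_i,y_j]=0,\qquad\text{where }y_{N+1}=0.$$
All conjugates of $y_0$ in $\exp\mathfrak g$ commute. So $\alpha\mapsto x$, $\beta\mapsto y_0$ defines a homomorphism
$$\mathbb Z\wr\mathbb Z=\langle\alpha,\beta\mid[\beta,\alpha^j\beta\alpha^{-j}],\ j\in\mathbb Z\rangle\longrightarrow\exp\mathfrak g.$$
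Composing with $G\to\mathbb Z\wr\mathbb Z$ and using (F4), we get a Lie map $\rho\colon\mathfrak m_{N+2}\to\mathfrak g$. Its image contains $x$ and $y_0$, so it is onto. We also write $\rho$ for the induced surjections $\mathfrak m_r\to\mathfrak g$, $r\ge N+2$.

*Step 3: independent classes.* For odd $n$ with $3\le n\le N$, define an alternating form on $\mathfrak g$ by
$$\omega_n(x,\cdot)=0,\qquad\omega_n(y_i,y_j)=\begin{cases}(-1)^i&\text{if }i+j=n,\\0&\text{otherwise.}\end{cases}$$
It is a cocycle: the only nontrivial condition is $\omega_n(y_{i+1},y_j)+\omega_n(y_i,y_{j+1})=0$, and the two terms cancel if $i+j+1=n$ and vanish otherwise.

Suppose that $\omega=\sum c_n\omega_n$ pulls back to an exact form in $\widehat C(\mathfrak m_\bullet)$, say $\rho^*\omega=d\xi$ in $C(\mathfrak m_r)$. For $u,v\in[\mathfrak m_r,\mathfrak m_r]$, Step 1 gives
$$\omega(\rho u,\rho v)=-\xi([u,v])=0.$$
Since $\rho$ is onto, $\omega$ restricts to zero on $[\mathfrak g,\mathfrak g]=\operatorname{span}(y_1,\dots,y_N)$. Hence $c_n=-\omega(y_1,y_{n-1})=0$ for every $n$.

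By (F3), $\dim H^2(\mathcal M_1(G))\ge(N-1)/2$. As $N$ is arbitrary, this space is infinite-dimensional, and Proposition C excludes a 1-finite 1-model. Finally, $H^2(\mathcal M_1(G))$ embeds in $H^2(G;k)$, which would be finite-dimensional if $G$ were finitely presentable. ∎
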